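\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}

\title{Learning Populations of Parameters\\ from Unequal and Adaptive Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

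\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the distribution of success probabilities in a population can be learned when its members are observed different numbers of times. If individual $i$ has a parameter in $[0,1]^d$ and undergoes $t_i$ trials, the minimax Wasserstein-1 error is
\[
\Big(\sum_{k\ge1}\frac{k^{d-3}}{k^d+N_k}\Big)^{1/2},
\qquad\text{where}\qquad N_k=\sum_{i:\,t_i\ge k}e^{-k^2/t_i},
\]
up to constants that depend only on $d$. The formula holds for every list $t_1,\ldots,t_n$. Earlier optimal rates required the $t_i$ to be equal \cite{TKV17,VKVK19}.

We also prove that adaptivity does not help. Any procedure that decides whom to observe next from past outcomes can be replaced by a fixed design with the same error, up to a constant, and no larger cost. This holds simultaneously for every monotone cost of observing an individual.

As a consequence, $\Theta(1/\epsilon^3)$ flips in total are necessary and sufficient to learn the distribution of biases in a population of coins to error $\epsilon$. The best design that flips all coins equally often needs $\Theta(1/(\epsilon^4\log(1/\epsilon)))$.
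\end{abstract}

\section{Introduction}
Many data sets record a few binary outcomes for each of many individuals: test items answered by students, shots taken by players, or offers accepted by customers. Such data says little about the success probability of any one individual. It can still say a great deal about how these probabilities are distributed across the population, a question that goes back at least to Lord's work in psychometrics \cite{Lord69}.

Concretely, let $P$ be an unknown distribution on $[0,1]^d$, and let $\theta_1,\theta_2,\ldots$ be independent draws from $P$ that we do not observe. A \emph{trial} on individual $i$ returns $d$ independent bits whose means are the coordinates of $\theta_i$. Given the parameters, all trials are independent. When $d=1$, individuals are coins and trials are flips. The goal is to output a distribution $\hat P$ on $[0,1]^d$ with small \emph{risk},
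\[
\sup_P\ \E_P\, W_1(\hat P,P),
\]
where $W_1$ is the Wasserstein-1 distance. No smoothness is assumed of $P$.

This problem is well understood when $n$ coins are each flipped exactly $t$ times. Tian, Kong, and Valiant \cite{TKV17} showed that the optimal risk is $\Theta(1/t)$ once $n$ is exponentially large in $t$. Vinayak, Kong, Valiant, and Kakade \cite{VKVK19} established the rate $\max\{1/t,\,1/\sqrt{t\log n}\}$ for $t$ up to a power of $n$. Both rates improve on the $1/\sqrt t$ error of the empirical frequencies.

However, equal sample sizes are a real restriction. In observational data the number of trials often varies over orders of magnitude. We can force the data into the equal-sample model by discarding individuals with fewer than $t$ trials and truncating the others, but it is not clear what this loses. In a designed experiment we are free to allocate trials unequally, and even to do so after seeing earlier outcomes. Such adaptivity is known to help for estimating a tail probability or a median of $P$ \cite{BDM11,WBHJT22}. To our knowledge, the two basic questions for learning all of $P$ have remained open:
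\begin{quote}
\emph{What is the optimal risk for an arbitrary list of sample sizes? And how should trials be allocated, adaptively or not, to reach a given risk at the lowest cost?}
\end{quote}

\subsection{Our contributions}
We answer both questions up to constant factors, in every fixed dimension. Throughout, the constants hidden by $\lesssim$, $\asymp$, $O(\cdot)$ and $\Theta(\cdot)$ depend only on $d$, unless stated otherwise.

A \emph{profile} is a finite, possibly empty, list $\bt=(t_1,\ldots,t_n)$ of positive integers. Let $\Rc(\bt)$ be the infimum of the risk over all estimators that see $t_i$ trials of individual $i$. Define
\begin{align}\label{eq:rate}
N_k=\sum_{i:\,t_i\ge k}e^{-k^2/t_i}
\qquad\text{and}\qquad
\rho(\bt)=\Big(\sum_{k=1}^\infty\frac{k^{d-3}}{k^d+N_k}\Big)^{1/2}.
\end{align}
We think of $N_k$ as the effective number of individuals who are informative about $P$ at resolution $1/k$.

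\begin{theorem}[Minimax rate for every profile]\label{thm:main}
For every $d\ge1$ and every profile $\bt$, we have $\Rc(\bt)\asymp\rho(\bt)$. The upper bound is attained by Algorithm \ref{alg:mm}, which solves one least squares problem over a simplex of dimension $O(n^{d+1})$.
\end{theorem}

Theorem \ref{thm:main} shows that truncating to a common sample size can lose a polynomial factor. For example, suppose that $d=1$ and that a $t^{-\alpha}$ fraction of the individuals have at least $t$ trials. The optimal risk is of order $n^{-1/2}$ for $\alpha<1/2$ and $n^{-1/(2\alpha+1)}$ for $\alpha>1/2$. After the best truncation it is $n^{-1/(2\alpha+2)}$, up to logarithmic factors. For equal sample sizes, the theorem recovers the known rates for coins and gives the rate for all $n$ and $t$ in every dimension. These special cases are worked out in Section \ref{sec:designs}.

\subsubsection{Adaptive sampling}
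Our lower bound applies to a much larger class of experiments than fixed profiles.

\begin{definition}\label{def:adaptive}
An \emph{adaptive procedure} repeatedly selects an individual, new or previously seen, and performs one trial on it. Eventually it stops and outputs $\hat P$. Its decisions may depend on all earlier outcomes and on a private random seed. We write $\tau_i$ for the number of trials performed on individual $i$, and require that $\sum_i\tau_i\le M$ for some finite $M$.\footnote{No bound depends on $M$. A procedure that only satisfies $\sup_P\E_P\sum_i\tau_i<\infty$ can be halted after $M$ trials. This increases no $\tau_i$, and by Markov's inequality it changes the risk by an amount that vanishes as $M\to\infty$. So our results cover such procedures too.}
\end{definition}

\begin{theorem}[Adaptivity does not help]\label{thm:adaptive}
Suppose an adaptive procedure has risk at most $\epsilon>0$. Then there is a profile $\bt$ with $\Rc(\bt)\lesssim\epsilon$ such that, for every nondecreasing function $\cost$ with $\cost(0)=0$,
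\[
\sum_i\cost(t_i)\ \le\ \sup_P\ \E_P\sum_i\cost(\tau_i).
\]
\end{theorem}

The same profile works for all cost functions. In particular, it uses no more individuals than the adaptive procedure, no more trials in total, and no more trials on any single individual.

\subsubsection{The total number of trials}
Theorems \ref{thm:main} and \ref{thm:adaptive} reduce experimental design to minimizing the explicit quantity \eqref{eq:rate}. For the most common measure of cost we obtain:

\begin{theorem}[Optimal number of trials]\label{thm:budget}
There is an $\epsilon_0>0$, depending only on $d$, such that the following holds for $0<\epsilon\le\epsilon_0$. Some profile with $O(\epsilon^{-(d+2)})$ trials in total has $\Rc(\bt)\le\epsilon$. Every adaptive procedure with risk at most $\epsilon$ has $\sup_P\E_P\sum_i\tau_i\gtrsim\epsilon^{-(d+2)}$.
\end{theorem}

For coins the answer is $\Theta(\epsilon^{-3})$, while equal sample sizes require $\Theta(\epsilon^{-4}/\log(1/\epsilon))$ flips. One application is to graphs. Take a random vertex as the individual and an adjacency query to a second random vertex as the trial. Then the distribution of normalized degrees $\deg(v)/|V|$ of any graph can be learned to error $\epsilon$ with $O(\epsilon^{-3})$ queries.

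\begin{remark}
In Theorem \ref{thm:main} the profile is fixed, so sample sizes carry no information about the parameters. We do not optimize the dependence on $d$, and we do not know whether the maximum likelihood estimator attains $\rho(\bt)$ for every profile.
\end{remark}

\subsection{Related work}
The closest results are those of \cite{TKV17,VKVK19}. The first matches ordinary moments and also treats the multivariate model. The second analyzes the maximum likelihood estimator. Musco, Musco, Rosenblatt, and Singh \cite{MMRS25} later widened the range of $t$ covered by that analysis. The optimal rates in all three papers are for a common $t$. For unequal sample sizes, Lee, Ba\'cak, and Kennedy \cite{LBK25} analyze a kernel estimator when $P$ has a smooth density, with error bounds governed by the harmonic mean of the $t_i$.

\textbf{Adaptive and multilevel sampling.} Sequential allocation has been studied for estimating a single feature of $P$, such as a tail probability \cite{BDM11}, the fraction of coins with high bias \cite{LV21}, or the median and maximum \cite{WBHJT22}. In those problems one can abandon an individual whose parameter is clearly far from the region of interest. Theorem \ref{thm:adaptive} shows that no such saving is available in the worst case when all of $P$ must be learned. The design in Theorem \ref{thm:budget} combines many coarse observations with a few precise ones, which is the principle behind multilevel Monte Carlo \cite{Hei98,Gil08}.

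\textbf{Techniques.} Braverman, Krishnan, and Musco \cite{BKM22} used Jackson's theorem to bound $W_1$ by errors in Chebyshev moments, and fit those moments on a grid. We need the weighted $\ell_2$ version of their bound, due to \cite{MMRS25}. Our moment estimates come from the classical diagonalization of the beta-binomial model (see \cite{DKS08}), pooled with the weights used in heteroscedastic deconvolution \cite{DM08}. The lower bound combines Assouad's method \cite{Ass83} with a multiscale test function in the style of Ajtai, Koml\'os, and Tusn\'ady \cite{AKT84}. Two further steps handle adaptivity: a bound on posterior Chebyshev moments that holds for every outcome, and a prior that is matched to the procedure by a fixed point argument.

\subsection{Paper Roadmap}
Section \ref{sec:prelim} fixes notation and records two ways to evaluate $\rho$. Section \ref{sec:upper} gives the estimator and proves the upper bound in Theorem \ref{thm:main}. Section \ref{sec:lower} proves a lower bound for adaptive procedures, from which Theorem \ref{thm:adaptive} and the rest of Theorem \ref{thm:main} follow. Section \ref{sec:designs} evaluates specific profiles and proves Theorem \ref{thm:budget}. Two routine proofs are in the appendices.

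\section{Preliminaries}\label{sec:prelim}
We use the Kantorovich--Rubinstein formula $W_1(P,P')=\sup_f\int f\,d(P-P')$, where $f$ ranges over functions that are $1$-Lipschitz for the Euclidean norm.

\paragraph{Chebyshev polynomials.}
Let $T_k$ be the Chebyshev polynomial with $T_k(\cos\phi)=\cos k\phi$, and let $T^*_k(\theta)=T_k(2\theta-1)$. Under the substitution $\theta=\cos^2(\phi/2)$ we have $T_k^*(\theta)=\cos k\phi$, so $|T_k^*|\le1$ on $[0,1]$. A uniformly random angle $\phi$ gives $\theta$ the arcsine law
\[
\mu(d\theta)=\frac{d\theta}{\pi\sqrt{\theta(1-\theta)}},
\]
under which the $T_k^*$ are orthogonal. For a vector $\bk$ of nonnegative integers, let $T^*_\bk(\theta)=\prod_{l=1}^dT^*_{k_l}(\theta_l)$ and $m_\bk(P)=\int T_\bk^*\,dP$.

\paragraph{Posteriors.}
For integers $0\le s\le t$, let $\pi_{t,s}$ be the probability measure proportional to $\theta^s(1-\theta)^{t-s}\mu(d\theta)$. This is the $\mathrm{Beta}(s+\frac12,t-s+\frac12)$ distribution. Its Chebyshev moments are
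\[
b_{k,t}(s)=\int T_k^*\,d\pi_{t,s}\ \in[-1,1].
\]
For $\bs\in\{0,\ldots,t\}^d$, let $\pi_{t,\bs}$ be the product of the measures $\pi_{t,s_l}$, and let $b_{\bk,t}(\bs)=\prod_lb_{k_l,t}(s_l)$. We write $S_i$ for the vector of success counts of individual $i$.

\paragraph{Effective sample sizes.}
For $k\ge1$, let $w_k(t)=e^{-k^2/t}$ if $t\ge k$ and $w_k(t)=0$ otherwise, so that $N_k=\sum_iw_k(t_i)$. This weight lies in $[0,1]$, is nondecreasing in $t$, and is nonincreasing in $k$. For any nonincreasing sequence $N=(N_k)_{k\ge1}$ of nonnegative reals, define $\rho(N)$ by the series in \eqref{eq:rate}.

\begin{fact}\label{fact:rho}
Let $K$ be the smallest positive integer with $N_K\le K^d$. Then, with the convention $1/0=\infty$,
\begin{align}
\rho(N)^2&\asymp\frac1{K^2}+\sum_{k<K}\frac{k^{d-3}}{N_k},\label{eq:cutoff}\\
\rho(N)^2&\le8\sum_{j\ge0}4^{-j}\min\Big\{1,\frac{2^{jd}}{N_{2^j}}\Big\}.\label{eq:dyadic}
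\end{align}
\end{fact}
\begin{proof}
The denominator $k^d+N_k$ is within a factor of two of $N_k$ for $k<K$, and of $k^d$ for $k\ge K$. This gives \eqref{eq:cutoff}. For \eqref{eq:dyadic}, there are at most $2^j$ integers $k\in(2^{j-1},2^j]$. Each contributes at most $k^{-3}\min\{1,k^d/N_k\}\le8^{1-j}\min\{1,2^{jd}/N_{2^j}\}$.
\end{proof}

\section{Moment Matching with Unequal Samples}\label{sec:upper}
Our estimator approximates the Chebyshev moments of $P$ and then finds a distribution that fits them. For an integer $D\ge1$ and a vector $v$ indexed by $I_D=\{0,\ldots,D\}^d\setminus\{0\}$, let
\[
\|v\|_D^2=\sum_{\bk\in I_D}\frac{v_\bk^2}{\|\bk\|_2^2}.
\]
The following bound is from \cite{MMRS25}, which refines \cite{BKM22}. Appendix \ref{app:jackson} contains a short proof.

\begin{fact}\label{fact:jackson}
For all distributions $P,P'$ on $[0,1]^d$ and all $D\ge1$,
\[
W_1(P,P')\lesssim \frac1D+\|m(P)-m(P')\|_D.
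\]
\end{fact}

\subsection{Estimating the Moments}
We first show that the posterior moment $b_{k,t}$ is, after scaling, an unbiased estimate of $T_k^*(\theta)$. This holds for every $\theta$, although the posterior was computed from the arcsine prior. The identity is classical \cite{DKS08}.

\begin{lemma}\label{lem:unbiased}
Let $\lambda_{k,t}=\prod_{j=1}^k\frac{t-j+1}{t+j}$. If $S\sim\mathrm{Binomial}(t,\theta)$, then $\E\,b_{k,t}(S)=\lambda_{k,t}T_k^*(\theta)$. Moreover, $\lambda_{k,t}\ge e^{-2k^2/t}$ whenever $k\le t/2$.
\end{lemma}
\begin{proof}
For a polynomial $f$, define
\[
(\mathcal Mf)(\theta)=\sum_{s=0}^t\binom ts\theta^s(1-\theta)^{t-s}\int f\,d\pi_{t,s}.
\]
With $p_s=\int\binom ts\theta^s(1-\theta)^{t-s}d\mu$, we have $\int(\mathcal Mf)g\,d\mu=\sum_sp_s\int f\,d\pi_{t,s}\int g\,d\pi_{t,s}$. So $\mathcal M$ is symmetric in $L^2(\mu)$. The moments of the Beta distribution are
\[
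\int\theta^k\,d\pi_{t,s}=\frac{(s+\frac12)(s+\frac32)\cdots(s+k-\frac12)}{(t+1)(t+2)\cdots(t+k)}.
\]
The numerator is a monic polynomial of degree $k$ in $s$. Since $\E[S(S-1)\cdots(S-j+1)]=t(t-1)\cdots(t-j+1)\theta^j$, it follows that $\mathcal M\theta^k$ equals $\lambda_{k,t}\theta^k$ plus terms of lower degree.

Thus $\mathcal MT_k^*-\lambda_{k,t}T_k^*$ has degree less than $k$. It is also orthogonal to every $g$ of degree less than $k$, because $\int(\mathcal MT_k^*)g\,d\mu=\int T_k^*(\mathcal Mg)\,d\mu=0$. So it is zero.

Finally, for $j\le t/2$ we have $\frac{t+j}{t-j+1}=1+\frac{2j-1}{t-j+1}\le e^{2(2j-1)/t}$. Multiplying over $j\le k$ gives the last claim.
\end{proof}

Let $\lambda_{\bk,t}=\prod_l\lambda_{k_l,t}$. We pool the individuals with weights that depend on the moment:
\begin{align}\label{eq:pool}
\hat m_\bk=\frac{\sum_i\lambda_{\bk,t_i}\,b_{\bk,t_i}(S_i)}{\sum_i\lambda_{\bk,t_i}^2}.
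\end{align}
Everyone contributes to the first moments, while the high moments rely on the individuals with many trials.

\begin{lemma}\label{lem:variance}
Let $r=\|\bk\|_\infty\ge1$ and suppose $N_{2dr}>0$. Then $\E_P(\hat m_\bk-m_\bk(P))^2\le1/N_{2dr}$ for every $P$.
\end{lemma}
\begin{proof}
If $t\ge2dr$, Lemma \ref{lem:unbiased} gives $\lambda_{\bk,t}^2\ge e^{-4dr^2/t}\ge w_{2dr}(t)$. If $t<2dr$, then $w_{2dr}(t)=0$. So the denominator in \eqref{eq:pool} is at least $N_{2dr}$.

Given $\theta_i$, the coordinates of $S_i$ are independent binomials. Hence $\E_P\,b_{\bk,t_i}(S_i)=\lambda_{\bk,t_i}m_\bk(P)$, and $\hat m_\bk$ is unbiased. The variables $b_{\bk,t_i}(S_i)$ are independent and lie in $[-1,1]$, so the variance of $\hat m_\bk$ is at most $1/\sum_i\lambda_{\bk,t_i}^2$.
\end{proof}

\subsection{The Estimator}
With the moment estimates in hand, the full method is Algorithm \ref{alg:mm}.

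\begin{algorithm}[h]
\caption{Pooled Chebyshev Moment Matching}\label{alg:mm}
\begin{algorithmic}[1]
\Require Profile $\bt$ and success counts $S_1,\ldots,S_n$.
\Ensure A distribution $\hat P$ on $[0,1]^d$.
\State Find the smallest positive integer $K$ with $N_K\le K^d$, and set $D=\lfloor(K-1)/(2d)\rfloor$.
\State If $D=0$, return any distribution.
\State Compute $\hat m_\bk$ for all $\bk\in I_D$ using \eqref{eq:pool}.
\State Set $G=D^{d+1}$ and $X=\{\cos^2(\pi j/(2G)):j=0,\ldots,G\}^d$.
\State Return a distribution $\hat P$ on $X$ that minimizes $\|m(\hat P)-\hat m\|_D$.
\end{algorithmic}
\end{algorithm}

If $D\ge1$, then $D^d\le(K-1)^d<N_{K-1}\le n$. So the last step has $O(n)$ residuals and $O(n^{d+1})$ variables.

\begin{proposition}\label{prop:upper}
Algorithm \ref{alg:mm} has risk $O(\rho(\bt))$.
\end{proposition}
\begin{proof}
If $D=0$, then $K\le2d$, so $\rho(\bt)\gtrsim1$ by \eqref{eq:cutoff} and there is nothing to prove. Otherwise $2dD<K\le4dD$. There are $O(r^{d-1})$ indices $\bk$ with $\|\bk\|_\infty=r$, so Lemma \ref{lem:variance} gives
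\begin{align}\label{eq:moment_error}
\E_P\|\hat m-m(P)\|_D^2\lesssim\sum_{r=1}^D\frac{r^{d-3}}{N_{2dr}}\lesssim\sum_{k<K}\frac{k^{d-3}}{N_k}.
\end{align}
Let $P'$ be obtained from $P$ by rounding each angle $\phi_l\in[0,\pi]$ to the nearest multiple of $\pi/G$. Then $P'$ is supported on $X$, and $|m_\bk(P')-m_\bk(P)|\le\pi\|\bk\|_1/(2G)$. Hence $\|m(P')-m(P)\|_D\lesssim D^{d/2}/G\le1/D$. Since $\hat P$ fits $\hat m$ at least as well as $P'$ does,
\[
\|m(\hat P)-m(P)\|_D\le\|m(P')-\hat m\|_D+\|\hat m-m(P)\|_D\le2\|\hat m-m(P)\|_D+O(1/D).
\]
The claim follows from Fact \ref{fact:jackson}, together with \eqref{eq:moment_error} and \eqref{eq:cutoff}.
\end{proof}

\section{A Lower Bound for Adaptive Procedures}\label{sec:lower}
We now show that $\rho$ cannot be improved. The hard instances perturb $\mu^{\otimes d}$ at all dyadic scales at once, with one random sign for each dyadic cube.

Fix $\eta=1/100$ and $Q_0=[\frac12,\frac12+\eta)^d$. For $j\ge0$, let $\Dc_j$ be the partition of $Q_0$ into $2^{jd}$ half-open cubes of side $\eta2^{-j}$. In Section \ref{sec:bumps} we attach a perturbation to each cube. In Section \ref{sec:multiscale} we show that errors at different scales add in squares. In Section \ref{sec:prior} we choose the sizes of the perturbations.

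\subsection{Perturbations That Are Hard to Detect}\label{sec:bumps}
An adaptive procedure has some control over the pair $(t,s)$ at which it leaves an individual. A bound on the information that holds on average over $s$ is therefore not enough, and we prove one that holds for every $s$.

\begin{lemma}\label{lem:decay}
Let $0\le s\le t$. Then $b_{m,t}(s)=0$ for $m>t$, and $|b_{m,t}(s)|\le e^{-m^2/(5t)}$ for $1\le m\le t$.
\end{lemma}
\begin{proof}
The function $g(\phi)=\cos^{2s}(\phi/2)\sin^{2(t-s)}(\phi/2)$ is an even trigonometric polynomial of degree $t$, and
\[
b_{m,t}(s)=\int_{-\pi}^\pi g(\phi)e^{\mathrm im\phi}\,d\phi\ \Big/\int_{-\pi}^\pi g(\phi)\,d\phi.
\]
This vanishes for $m>t$. Otherwise, the integrand in the numerator is entire and periodic, so we may replace $\phi$ by $\phi+\mathrm iy$ for any $y>0$. Put $h=\sinh^2(y/2)$ and $\theta=\cos^2(\phi/2)$. Then $|\cos\frac{\phi+\mathrm iy}2|^2=\theta+h$ and $|\sin\frac{\phi+\mathrm iy}2|^2=1-\theta+h$. Therefore
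\begin{align}\label{eq:shift}
|b_{m,t}(s)|\le e^{-my}\int\Big(1+\frac h\theta\Big)^s\Big(1+\frac h{1-\theta}\Big)^{t-s}d\pi_{t,s}.
\end{align}
Write $(x)_a=x(x-1)\cdots(x-a+1)$. For $0\le a\le s$ and $0\le a'\le t-s$, the Beta integral gives
\[
\binom sa\binom{t-s}{a'}\int\frac{d\pi_{t,s}}{\theta^a(1-\theta)^{a'}}
=\frac{(t)_{a+a'}}{a!\,a'!}\cdot\frac{(s)_a}{(s-\frac12)_a}\cdot\frac{(t-s)_{a'}}{(t-s-\frac12)_{a'}}
\le\frac{(2t)^{a+a'}}{a!\,a'!},
\]
where we used $j\le2(j-\frac12)$ for $j\ge1$. Expanding both powers in \eqref{eq:shift} thus bounds the integral there by $e^{4ht}$. Take $y=m/(2t)\le\frac12$, for which $4h\le1.2y^2$. Then $-my+4ht\le-0.5m^2/t+0.3m^2/t=-m^2/(5t)$.
\end{proof}

Next we build polynomials that are concentrated near one cube and contain only high frequencies.

\begin{lemma}\label{lem:bumps}
There are a constant $A\ge1$, depending only on $d$, and polynomials $\psi_Q$ for $Q\in\bigcup_j\Dc_j$, such that for every $j\ge0$:
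\begin{enumerate}
\item[(a)] Each $Q\in\Dc_j$ has $\int\psi_Q\,d\mu^{\otimes d}=0$, and $\psi_Q\ge4^{-d}$ on $Q$.
\item[(b)] $\sum_{Q\in\Dc_j}|\psi_Q|\le A$ on $[0,1]^d$.
\item[(c)] $\sum_{Q\in\Dc_j}\big(\int\psi_Q\,d\pi_{t,\bs}\big)^2\le A\,w_{2^j}(t)$ for all $t$ and $\bs$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=2^j$ and $r=2k-1$. Let $Y$ be the set of midpoints of the $k$ intervals of length $\eta/k$ that partition $[\frac12,\frac12+\eta)$. For $y\in Y$, define
\[
q_y(\theta)=\Big(\frac{T_r(\theta-y)}{r(\theta-y)}\Big)^2.
\]
Since $r$ is odd, $q_y$ is a polynomial of degree $4k-4$ with $q_y(y)=1$. Also $|T_r(v)|=|\sin(r\arcsin v)|\le\min\{1,r|v|\}$ for $|v|\le1$. So on $[0,1]$,
\[
0\le q_y(\theta)\le\min\{1,(k|\theta-y|)^{-2}\}.
\]
The points of $Y$ are $\eta/k$ apart, so $\sum_yq_y\lesssim1$. The density of $\mu$ is bounded on $[\frac14,\frac34]$, and $q_y\lesssim k^{-2}$ outside that interval, so $\int q_y\,d\mu\lesssim1/k$.

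Write $y=\cos^2(\phi/2)$ with $\phi\in[0,\pi]$. For every $m$, the subtraction formula for the sine gives $|\cos m\phi|+|\cos(m+1)\phi|\ge\sin\phi=2\sqrt{y(1-y)}\ge\frac45$. So we can choose $m\in\{7k,7k+1\}$ and a sign such that
\[
u_y=\pm T_m^*\,q_y
\]
has $u_y(y)\ge\frac25$. Both $u_y$ and $q_y$ have degree at most $11k$ and are bounded by $1$ on $[0,1]$. By Bernstein's inequality, their derivatives are bounded by $11k/\sqrt{\theta(1-\theta)}\le26k$ on $[\frac14,\frac34]$. Hence both are at least $\frac25-13\eta\ge\frac14$ on the interval with midpoint $y$.

By the product formula for cosines, the Chebyshev expansion of $u_y$ only involves degrees in $[3k,11k]$. In particular, $\int u_y\,d\mu=0$. Each coefficient has magnitude at most $2\int|u_y|\,d\mu\lesssim1/k$. Lemma \ref{lem:decay} therefore gives
\begin{align}\label{eq:u_small}
\Big|\int u_y\,d\pi_{t,s}\Big|\lesssim\max_{m'\ge3k}|b_{m',t}(s)|\le w_k(t).
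\end{align}

For the cube $Q$ with center $(y_1,\ldots,y_d)$, set $\psi_Q(\theta)=u_{y_1}(\theta_1)\prod_{l\ge2}q_{y_l}(\theta_l)$. Properties (a) and (b) follow from the bounds above. By \eqref{eq:u_small}, each number $|\int\psi_Q\,d\pi_{t,\bs}|$ is $O(w_k(t))$. By (b), these numbers sum to $O(1)$ over $Q\in\Dc_j$. The sum of their squares is thus $O(w_k(t))$, which is (c).
\end{proof}

\subsection{Combining Errors Across Scales}\label{sec:multiscale}
Fix a smooth function $\chi\ge0$, not identically zero, with compact support in $(0,1)^d$. For a cube $Q$ with lower corner $x_Q$ and side $\ell$, define the test function
\[
f_Q(\theta)=\ell\,\chi\big((\theta-x_Q)/\ell\big).
\]
A signed sum of these functions over one scale is $O(1)$-Lipschitz. To use all scales at once, we follow the idea of \cite{AKT84} and stop adding terms wherever the gradient becomes too large.

\begin{lemma}\label{lem:multiscale}
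Let $\beta_0,\ldots,\beta_L\ge0$ with $R^2=\sum_j\beta_j^2>0$. Given distributions $P$ and $P'$, let $p_j$ be the fraction of cubes $Q\in\Dc_j$ with $|\int f_Q\,d(P-P')|\ge\beta_j2^{-jd}$. Then, for a constant $c>0$ depending only on $d$,
\[
W_1(P,P')\ge\frac cR\sum_{j=0}^L\beta_j^2\Big(p_j-\frac18\Big).
\]
\end{lemma}
\begin{proof}
Let $\sigma_Q\in\{-1,1\}$ be the sign of $\int f_Q\,d(P-P')$, chosen arbitrarily if the integral is zero. Define the vector fields
\[
g_j=\frac{\beta_j}R\sum_{Q\in\Dc_j}\sigma_Q\nabla f_Q\qquad\text{and}\qquad g=\sum_{j=0}^Lg_j.
\]
Write $\avg_Q$ for the Lebesgue average over $Q$. We have $|g_j|\lesssim\beta_j/R\le1$, and $\avg_Qg_j=0$ for $Q\in\Dc_j$. For $i<j$, the field $g_i$ varies by $O(2^{i-j}\beta_i/R)$ on each cube of $\Dc_j$. Consequently,
\[
\avg_{Q_0}|g|^2\lesssim\sum_{i,j}2^{-|i-j|}\frac{\beta_i\beta_j}{R^2}\lesssim1.
\]
Choose a constant $\Lambda>0$, depending only on $d$, with $\avg_{Q_0}|g|\le\Lambda/8$. Call a dyadic cube $Q$ \emph{bad} if $|\avg_Qg|>\Lambda$. The maximal bad cubes are disjoint, and $|g|$ has average greater than $\Lambda$ on each. So they cover at most $1/8$ of $Q_0$. Call a cube \emph{kept} if it is not contained in any bad cube. At most a $1/8$ fraction of the cubes in each $\Dc_j$ are not kept. Let
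\[
f=\sum_{j=0}^L\frac{\beta_j}R\sum_{\text{kept }Q\in\Dc_j}\sigma_Qf_Q.
\]

We claim that $f$ is $O(1)$-Lipschitz. It is smooth and vanishes outside $Q_0$, so fix $\theta\in Q_0$. Since $\avg_{Q_0}g=0$, the kept cubes of level at most $L$ that contain $\theta$ are those at levels $0,\ldots,j$ for some $j$. Let $Q$ be the one at level $j$. Then $\nabla f(\theta)=\sum_{i\le j}g_i(\theta)$ and $\avg_Qg=\sum_{i<j}\avg_Qg_i$. Hence
\[
|\nabla f(\theta)|\le|\avg_Qg|+|g_j(\theta)|+\sum_{i<j}|g_i(\theta)-\avg_Qg_i|\le\Lambda+O(1).
\]

Finally, every kept cube contributes a nonnegative amount to $\int f\,d(P-P')$. At level $j$, at least $(p_j-\frac18)2^{jd}$ of them contribute at least $\beta_j^22^{-jd}/R$ each. Dividing by the Lipschitz constant proves the lemma.
\end{proof}

\subsection{Choosing the Prior}\label{sec:prior}
The right size for the perturbations at scale $2^{-j}$ depends on how much information the procedure gathers at that scale. For an adaptive procedure, that amount depends in turn on the perturbations. We resolve this circularity with a fixed point.

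\begin{proposition}\label{prop:lower}
For every adaptive procedure there is a finitely supported prior on $P$ such that
\[
\E\,W_1(\hat P,P)\gtrsim\rho(\bar N),\qquad\text{where}\qquad\bar N_k=\E\sum_iw_k(\tau_i).
\]
Both expectations are over the prior and the experiment.
\end{proposition}
\begin{proof}
Let $M$ be as in Definition \ref{def:adaptive}. Fix $L$ with $2^L>M$, and let $\gamma=1/(16A)$. Let $\Delta$ be the set of vectors $a=(a_0,\ldots,a_L)$ with $a_j\ge0$ and $\sum_ja_j\le8\gamma$. For $a\in\Delta$ and a vector of signs $z=(z_Q)$, define
\[
h_z=1+\sum_{j=0}^La_j\sum_{Q\in\Dc_j}z_Q\psi_Q\qquad\text{and}\qquad dP_z=h_z\,d\mu^{\otimes d}.
\]
By Lemma \ref{lem:bumps}(a,b), $P_z$ is a probability distribution and $\frac12\le h_z\le\frac32$. Our prior draws $z$ uniformly at random, for a vector $a$ that we now choose.

\medskip\noindent\textbf{The amplitudes.}
Each $a\in\Delta$ gives a prior, and hence numbers $\nu_j(a)=\bar N_{2^j}/2^{jd}$. These are continuous in $a$. Indeed, for a fixed seed the procedure has finitely many possible transcripts, each with a probability that is polynomial in $a$. Since $\sum_iw_k(\tau_i)\le M$, continuity survives averaging over the seed. Moreover, $\nu_{j+1}\le\nu_j/2$ and $\nu_L=0$. With $\nu_{-1}=\infty$, define the continuous map
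\[
F_j(a)=\gamma\min\big\{1,\ \nu_j(a)^{-1/2},\ \nu_{j-1}(a)^{1/2}\big\},\qquad j=0,\ldots,L.
\]
Let $j_*$ be the first index with $\nu_{j_*}\le1$. Then
\[
\frac{F_j(a)}{\gamma}=
\begin{cases}
\nu_j^{-1/2}\le2^{-(j_*-1-j)/2}&\text{for }j<j_*,\\
1&\text{for }j=j_*,\\
\nu_{j-1}^{1/2}\le2^{-(j-1-j_*)/2}&\text{for }j>j_*.
\end{cases}
\]
These values sum to at most $1+2/(1-2^{-1/2})<8$, so $F$ maps $\Delta$ to itself. By Brouwer's theorem it has a fixed point $a$, which we use from now on. At this point
\begin{align}\label{eq:fixed}
a_j^2\nu_j\le\gamma^2\ \text{ for all $j$},\qquad\text{and}\qquad\sum_{j=0}^L4^{-j}a_j^2\gtrsim\rho(\bar N)^2.
\end{align}
The second bound follows from \eqref{eq:dyadic}: we have $a_j^2=\gamma^2\min\{1,1/\nu_j\}$ for $j\le j_*$, and the terms of \eqref{eq:dyadic} with $j>j_*$ sum to one third of the term $j=j_*$.

\medskip\noindent\textbf{A typical sign cannot be learned.}
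Let $\Lc_z$ be the law of the seed and transcript when $P=P_z$. Fix $Q\in\Dc_j$, and let $z^Q$ be $z$ with the sign $z_Q$ reversed. Given the seed, the probability of a transcript consistent with the procedure is a product over individuals. The factor for individual $i$ is $\int\prod_l\theta_l^{S_{i,l}}(1-\theta_l)^{\tau_i-S_{i,l}}\,dP_z$. So
\[
\frac{d\Lc_{z^Q}}{d\Lc_z}=\prod_ir_i,\qquad\text{where}\qquad r_i=\frac{\int h_{z^Q}\,d\pi_{\tau_i,S_i}}{\int h_z\,d\pi_{\tau_i,S_i}}.
\]
Each $r_i$ is itself a likelihood ratio, for the experiment in which only $\theta_i$ is drawn from $P_{z^Q}$. Hence $\E_{\Lc_z}r_i=1$. Also $r_i\ge\frac13$ and $|r_i-1|\le4a_j|\int\psi_Q\,d\pi_{\tau_i,S_i}|$. Using $-\log r\le(1-r)+(r-1)^2/r$, we obtain
\[
\KL(\Lc_z\,\|\,\Lc_{z^Q})=\sum_i\E_{\Lc_z}[-\log r_i]\le48a_j^2\ \E_{\Lc_z}\sum_i\Big(\int\psi_Q\,d\pi_{\tau_i,S_i}\Big)^2.
\]
Now average over $z$ and over $Q\in\Dc_j$. By Lemma \ref{lem:bumps}(c) and \eqref{eq:fixed}, the average divergence is at most $48Aa_j^2\nu_j\le48A\gamma^2\le\frac12$. By the inequalities of Pinsker and Jensen, the average of $\TV(\Lc_z,\Lc_{z^Q})$ is at most $\frac12$.

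\medskip\noindent\textbf{From signs to Wasserstein error.}
By Lemma \ref{lem:bumps}(a), and since $\mu$ has density at least $2/\pi$, there is a constant $c_1>0$ with $\int f_Q\psi_Q\,d\mu^{\otimes d}\ge c_12^{-j(d+1)}$ for all $Q\in\Dc_j$. Set $\beta_j=c_1a_j2^{-j}$. Then
\[
\Big|\int f_Q\,d(P_z-P_{z^Q})\Big|\ge2\beta_j2^{-jd}.
\]
Let $E_{z,Q}$ be the event that $|\int f_Q\,d(\hat P-P_z)|\ge\beta_j2^{-jd}$. Whatever the output, at least one of $E_{z,Q}$ and $E_{z^Q,Q}$ occurs. Therefore
\[
\Lc_z(E_{z,Q})+\Lc_{z^Q}(E_{z^Q,Q})\ge1-\TV(\Lc_z,\Lc_{z^Q}).
\]
Averaging over $z$ and $Q$ shows that the fractions $p_j$ of Lemma \ref{lem:multiscale}, for the pair $\hat P,P_z$, satisfy $\E\,p_j\ge\frac14$. That lemma and \eqref{eq:fixed} give
\[
\E\,W_1(\hat P,P_z)\ge\frac c8\Big(\sum_j\beta_j^2\Big)^{1/2}\gtrsim\rho(\bar N).\qedhere
\]
\end{proof}

Our first two theorems now follow.

\begin{proof}[Proof of Theorem \ref{thm:main}]
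The upper bound is Proposition \ref{prop:upper}. An estimator for the profile $\bt$ is an adaptive procedure with $\tau_i=t_i$, so $\bar N=N$ under every prior. Proposition \ref{prop:lower} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adaptive}]
Take the prior from Proposition \ref{prop:lower}, so that $\rho(\bar N)\lesssim\epsilon$. For $t\ge1$, let $n_t=\E\,|\{i:\tau_i\ge t\}|$ under this prior. The sequence $n_t$ is nonincreasing and vanishes for $t>M$. So there is a profile $\bt$ with exactly $\lfloor n_t\rfloor$ entries that are at least $t$, for every $t$. For any nondecreasing $\cost$ with $\cost(0)=0$,
\begin{align*}
\sum_i\cost(t_i)&=\sum_{t\ge1}\big(\cost(t)-\cost(t-1)\big)\lfloor n_t\rfloor,\\
\E\sum_i\cost(\tau_i)&=\sum_{t\ge1}\big(\cost(t)-\cost(t-1)\big)\,n_t.
\end{align*}
The first line is at most the second, which is at most $\sup_P\E_P\sum_i\cost(\tau_i)$. This proves the claim about costs.

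Apply the same two identities with $\cost=w_k$, whose increments sum to at most one. We get $\bar N_k\le N_k+1$, and hence $k^d+\bar N_k\le2(k^d+N_k)$. So $\rho(\bt)\le\sqrt2\,\rho(\bar N)\lesssim\epsilon$, and Proposition \ref{prop:upper} completes the proof.
\end{proof}

\section{Rates for Specific Designs}\label{sec:designs}
It remains to evaluate $\rho$. We begin with the design that minimizes the total number of trials.

\begin{proof}[Proof of Theorem \ref{thm:budget}]
For the upper bound, fix an integer $L\ge0$. For each $j=0,\ldots,L$, perform $4^j$ trials on each of
\[
n_j=\big\lceil2^{(d+2)L}\cdot4^{-j}\cdot2^{-(L-j)/2}\big\rceil
\]
new individuals. The total number of trials is $\sum_j4^jn_j\lesssim2^{(d+2)L}$. Since $w_{2^j}(4^j)=1/e$, we have $N_{2^j}\ge n_j/e$ for $j\le L$. By \eqref{eq:dyadic},
\[
\rho(\bt)^2\lesssim\sum_{j\le L}4^{-L}\,2^{-(L-j)(d-1/2)}+\sum_{j>L}4^{-j}\lesssim4^{-L}.
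\]
By Theorem \ref{thm:main}, some $L$ with $2^L=O(1/\epsilon)$ gives risk at most $\epsilon$.

For the lower bound, suppose a procedure has risk at most $\epsilon$, and let $B=\sup_P\E_P\sum_i\tau_i$. Theorems \ref{thm:adaptive} and \ref{thm:main} give a profile with $\sum_it_i\le B$ and $\rho(\bt)\lesssim\epsilon$. Since $w_k(t)\le t/k^2$, we have $N_k\le B/k^2$. So the cutoff in Fact \ref{fact:rho} satisfies $K\le1+B^{1/(d+2)}$. By \eqref{eq:cutoff}, $\epsilon\gtrsim1/K$. For small $\epsilon$ this forces $B\gtrsim\epsilon^{-(d+2)}$.
\end{proof}

\paragraph{Equal sample sizes.}
Let $r_1(n)=n^{-1/2}$, $r_2(n)=\sqrt{\log(2n)/n}$, and $r_d(n)=n^{-1/d}$ for $d\ge3$. These are the familiar rates for learning $P$ when the $\theta_i$ are observed exactly. The next statement is proved in Appendix \ref{app:equal}. For $d=1$ it agrees with the rates of \cite{TKV17,VKVK19}.

\begin{corollary}\label{cor:equal}
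If $n\ge1$ individuals each undergo $t\ge1$ trials, then
\[
\Rc(\bt)\asymp r_d(n)+\frac1t+\frac1{\sqrt{t\log(2+nt^{-d/2})}}.
\]
\end{corollary}

Suppose $d=1$ and $nt\le B$. The product of the first and last terms is at least $(B\log(2+B))^{-1/2}$, so the risk is $\Omega((B\log B)^{-1/4})$ for large $B$. Taking $n\asymp\sqrt{B\log B}$ attains this. Thus equal sample sizes need $\Theta(\epsilon^{-4}/\log(1/\epsilon))$ flips, as stated in the introduction.

\paragraph{Heavy-tailed sample sizes.}
Our last example models observational data, where a few individuals account for many of the trials.

\begin{corollary}\label{cor:power}
Let $d=1$, $\alpha>0$, $n\ge2$, and $t_i=\lfloor(n/i)^{1/\alpha}\rfloor$ for $i=1,\ldots,n$. With constants depending on $\alpha$,
\[
\Rc(\bt)\asymp
\begin{cases}
n^{-1/2}&\text{if }\alpha<1/2,\\
\sqrt{\log(n)/n}&\text{if }\alpha=1/2,\\
n^{-1/(2\alpha+1)}&\text{if }\alpha>1/2.
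\end{cases}
\]
\end{corollary}
\begin{proof}
Exactly $\lfloor nk^{-2\alpha}\rfloor$ individuals have $t_i\ge k^2$, so $N_k\ge\lfloor nk^{-2\alpha}\rfloor/e$. For every real $x>0$, at most $nx^{-\alpha}$ individuals have $t_i\ge x$. Grouping the $t_i<k^2$ into the ranges $[k^2/2^{l+1},k^2/2^l)$ gives
\[
N_k\le nk^{-2\alpha}\Big(1+\sum_{l\ge0}2^{\alpha(l+1)}e^{-2^l}\Big)\lesssim nk^{-2\alpha}.
\]
Hence $k+N_k\asymp k+nk^{-2\alpha}$. With $\kappa=n^{1/(2\alpha+1)}$, we get $\rho(\bt)^2\asymp\kappa^{-2}+n^{-1}\sum_{k\le\kappa}k^{2\alpha-2}$. Evaluating the sum and applying Theorem \ref{thm:main} gives the three cases.
\end{proof}

Truncating this profile at $t$ leaves $\lfloor nt^{-\alpha}\rfloor$ individuals with $t$ trials each. By Corollary \ref{cor:equal}, the risk is then $\sqrt{t^\alpha/n}+1/\sqrt t$ up to logarithmic factors. The minimum over $t$ is of order $n^{-1/(2\alpha+2)}$, which is polynomially worse than Corollary \ref{cor:power} for every $\alpha$.

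\appendix

\section{Proof of Fact \ref{fact:jackson}}\label{app:jackson}
We use Jackson's kernel \cite{Jac30}. For every $D\ge1$, it is an even, nonnegative trigonometric polynomial $J$ of degree at most $D$, with $\int_{-\pi}^\pi J=1$ and $\int_{-\pi}^\pi|\phi|J(\phi)\,d\phi=O(1/D)$.

Let $f$ be $1$-Lipschitz on $[0,1]^d$, and let $F(\phi)=f(\cos^2(\phi_1/2),\ldots,\cos^2(\phi_d/2))$. Then $F$ is periodic, even in each coordinate, and $1$-Lipschitz. Parseval's identity for $\nabla F$ shows that its Fourier coefficients satisfy $\sum_{\bk\in\Z^d}\|\bk\|_2^2|\hat F(\bk)|^2\le1$.

Let $F_D=F*J^{\otimes d}$. Then $\|F-F_D\|_\infty\lesssim1/D$. The coefficients of $F_D$ vanish outside $[-D,D]^d$ and satisfy $|\hat F_D(\bk)|\le|\hat F(\bk)|$. Since $F_D$ is even in each coordinate,
\[
F_D(\phi)=\sum_{\bk\in\Z^d}\hat F_D(\bk)\prod_l\cos(k_l\phi_l)=\sum_{\bk\in\Z^d}\hat F_D(\bk)\,T^*_{|\bk|}(\theta),
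\]
where $|\bk|=(|k_1|,\ldots,|k_d|)$. The constant term integrates to zero against $P-P'$, and each index in $I_D$ occurs at most $2^d$ times. By Cauchy--Schwarz,
\[
\int f\,d(P-P')\le O(1/D)+2^{d/2}\|m(P)-m(P')\|_D.
\]
Taking the supremum over $f$ completes the proof. \qed

\section{Proof of Corollary \ref{cor:equal}}\label{app:equal}
Here $N_k=ne^{-k^2/t}$ for $k\le t$, and $N_k=0$ for $k>t$. So the cutoff in Fact \ref{fact:rho} is $K=\min\{t+1,\lceil x\sqrt t\,\rceil\}$, where $x>0$ solves $x^de^{x^2}=y$ for $y=nt^{-d/2}$. Considering $y\le e$ and $y>e$ separately gives $x\asymp\min\{y^{1/d},\sqrt{\log(2+y)}\}$. Hence
\begin{align}\label{eq:K_equal}
\frac1K\asymp\frac1t+n^{-1/d}+\frac1{\sqrt{t\log(2+y)}}.
\end{align}
Note also that $r_d(n)^2\asymp n^{-1}\sum_{k\le n^{1/d}}k^{d-3}$ and $n^{-1/d}\lesssim r_d(n)$.

For the lower bound, \eqref{eq:cutoff} gives $\rho(\bt)\gtrsim1/K$. Since $k^d+N_k\le2n$ for $k\le n^{1/d}$, the definition of $\rho$ gives $\rho(\bt)\gtrsim r_d(n)$.

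For the upper bound, split the sum in \eqref{eq:cutoff} at $\sqrt t$. Every $k<K$ has $k^d<N_k\le n$, and $N_k\ge n/e$ for $k\le\sqrt t$. So the terms with $k\le\sqrt t$ contribute $O(r_d(n)^2)$. The function $k^{d-3}e^{k^2/t}$ is nondecreasing for $k\ge\sqrt t$. So the remaining terms, if there are any, contribute at most
\[
\frac{K(K-1)^{d-3}}{N_{K-1}}\le\frac K{(K-1)^3}\lesssim\frac1{K^2}.
\]
Thus $\rho(\bt)\asymp r_d(n)+1/K$, and the corollary follows from \eqref{eq:K_equal} and Theorem \ref{thm:main}. \qed

\end{document}
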